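# Bieri–Neumann–Strebel sets of quasi-Kähler groups: from characters to actions on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a quasi-Kähler manifold, for instance a smooth quasi-projective variety. Let $\Gamma=\pi_1(X)$ act on $\mathbb R$ by increasing homeomorphisms without a global fixed point. We prove that $\{\gamma:\gamma\cdot0\ge0\}$ spans a disconnected subgraph of a Cayley graph of $\Gamma$ exactly when the action comes from a fibration of $X$ over a hyperbolic orbicurve. For actions by translations, this is the description of the BNS set given by Delzant for compact Kähler manifolds and by Rogov and Liu for quasi-projective varieties. We assume no regularity of the action and nothing about its behaviour at infinity. The theorem extends to normal varieties. It implies that all positive cones of a left-orderable quasi-Kähler group are coarsely connected if and only if its commutator subgroup is finitely generated.

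## 1. Introduction

### 1.1. The theorems of Delzant and Rogov

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Its Cayley graph has an edge between $\gamma$ and $\gamma s$ for every $s\in S$. The ray of a nonzero character $\chi\colon\Gamma\to\mathbb R$ lies in the *BNS set* $\Sigma(\Gamma)$ if $\{\chi\ge0\}$ spans a connected subgraph [BNS]. In Kähler geometry this condition detects fibrations over curves.

**Theorem 1.1** ([De], [Ro, Theorem A], [Liu, Theorem 5.3]). *Let $X$ be a compact Kähler manifold or a smooth quasi-projective variety, and let $\chi$ be a nonzero character of $\Gamma=\pi_1(X)$. Then $[\chi]\notin\Sigma(\Gamma)$ if and only if $\chi$ factors through $f_*\colon\Gamma\to\pi_1^{\rm orb}(\mathcal C)$ for a fibration $f\colon X\to\mathcal C$ over a hyperbolic orbicurve.*

The compact case is due to Delzant. The quasi-projective case is the main theorem of Rogov's paper, which also proposes an extension to quasi-Kähler manifolds [Ro, Remark 1]. Liu has since pointed out a difficulty in the appendix of that paper and given a different proof. All three arguments represent $\chi$ by a holomorphic $1$-form and use a version of Simpson's Lefschetz theorem [Si].

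A character is an action on the line by translations, and the connectivity condition makes sense for every action on the line. For the action associated with a left order, it concerns the positive cone. Alonso, Antolín, Brum and Rivas [AABR] studied this condition and its relation to $\Sigma(\Gamma)$. They showed that positive cones are never coarsely connected in hyperbolic surface groups or in free products, and that they always are in braid groups.

### 1.2. Main results

A *quasi-Kähler manifold* is the complement of a proper analytic subset in a connected compact Kähler manifold. An *action on the line* is a homomorphism $\rho\colon\Gamma\to{\rm Homeo}^+(\mathbb R)$ with no global fixed point. We write $C_\rho(\Gamma,S)$ for the subgraph of the Cayley graph spanned by $\{\gamma:\gamma\cdot0\ge0\}$.

**Theorem A.** *Let $X$ be a quasi-Kähler manifold and let $\rho$ be an action of $\Gamma=\pi_1(X)$ on the line. The following are equivalent:*

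1. *$C_\rho(\Gamma,S)$ is disconnected for some finite symmetric generating set $S$;*
2. *$C_\rho(\Gamma,S)$ is disconnected for every such $S$;*
3. *there is a fibration $f\colon X\to\mathcal C$ over a hyperbolic orbicurve such that the kernel of $f_*\colon\Gamma\to\pi_1^{\rm orb}(\mathcal C)$ fixes a point of $\mathbb R$.*

*If $X$ is quasi-projective, $f$ can be taken algebraic.*

In (3), the fixed set of $\ker f_*$ is closed and $\Gamma$-invariant, and $\Gamma$ acts on it through $\pi_1^{\rm orb}(\mathcal C)$. If $\rho$ is minimal or is an action by translations, (3) says that $\rho$ factors through $f_*$. Thus Theorem A contains Theorem 1.1, which we do not use.

Brown [Br] described the complement of $\Sigma(\Gamma)$ through isometric actions on real trees with a fixed end. For a general action on the line, the corresponding tree has no natural invariant metric. We use the following substitute, borrowing the word "focal" from the theory of such actions [BMRT].

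**Definition 1.2.** Let $\Gamma$ act on a countable set $\Omega$. A nonempty subset $U\subset\Omega$ is *focal* if its translates, called *balls*, satisfy:

- (F1) any two balls are nested or disjoint;
- (F2) every finite subset of $\Omega$ lies in a ball;
- (F3) some two balls are disjoint.

**Theorem B.** *Let $X$ be a quasi-Kähler manifold and let $U$ be a focal set for $\pi_1(X)$. There are a fibration $f\colon X\to\mathcal C$ over a hyperbolic orbicurve and a focal set $A$ preserved by $\ker f_*$, such that $U\subset A\subset\gamma U$ for some $\gamma\in\pi_1(X)$.*

We give two applications.

**Corollary C.** *Let $\Gamma$ be the fundamental group of a quasi-Kähler manifold. Then $[\Gamma,\Gamma]$ is finitely generated if and only if $C_\rho(\Gamma,S)$ is connected for all $\rho$ and $S$. If $\Gamma$ is nontrivial and left-orderable, this holds if and only if every positive cone of $\Gamma$ is coarsely connected.*

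**Theorem D** (Theorem 6.1). *Theorem A holds for all connected normal complex algebraic varieties, with a suitable orbifold structure on the base of the fibration.*

**Remark 1.3.** Characters alone do not control actions on the line. The group $G=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle$ is the fundamental group of the smooth locus of $x^2+y^3+z^7=0$. It is left-orderable and has no nonzero character. The finitely presented group $G*G$ is also perfect and left-orderable, but none of its positive cones is coarsely connected [AABR]. So Corollary C fails for general finitely presented groups.

### 1.3. Strategy of the proof

A disconnected graph $C_\rho(\Gamma,S)$ gives a focal set, so the main task is Theorem B. After enlarging $\Omega$, each local fundamental group at infinity fixes a point of $\Omega$, even if it fixes no point of the line. This is why no hypothesis at infinity is needed.

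The resolvent $\lambda(\lambda-\Delta)^{-1}$ gives an equivariant family of probability measures on $\Omega$, parametrised by the universal cover $\widetilde X$. Let $\ell$ be, roughly, the mass of a fixed ball. We prove two estimates as $\lambda\to0$:

- the mass $\ell$ is at least a constant times $\sqrt\lambda$ (Proposition 3.3);
- a cubic expression measuring the failure of pluriharmonicity is $O(\lambda^2)$ (Proposition 3.4).

Since $\lambda^2/\ell^3\to0$, division by $\ell$ produces positive pluriharmonic functions in the limit. Their level sets give the fibres of $f$.

The passage from harmonic to pluriharmonic functions and then to a fibration follows the pattern of Napier–Ramachandran [NR] and Delzant–Gromov [DG]. The idea of looking for pluriharmonic families of measures goes back to S. Frankel. The first estimate is modelled on Sparre Andersen's bound for symmetric random walks, and its proof resembles an identity for harmonic actions in [DKNP, §8]. The second adapts the first variation formula for the Monge–Ampère energy.

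### 1.4. Organisation of the paper

Section 2 contains preliminaries. Section 3 constructs the pluriharmonic functions. Theorem B is proved in Section 4, Theorem A in Section 5, and the applications in Section 6. Appendix A treats families of disjoint hypersurfaces.

## 2. Preliminaries

### 2.1. Focal sets

By (F1) and (F2), finitely many balls always lie in a common ball. Since all balls are translates of one another, each ball contains two disjoint balls and is disjoint from some ball. If $\gamma_1U$ and $\gamma_2U$ are disjoint subsets of $U$, distinct positive words in $\gamma_1,\gamma_2$ send $U$ to distinct balls. Hence

$$\text{the group of permutations of the balls induced by }\Gamma\text{ is not virtually abelian.}\tag{2.1}$$

**Lemma 2.1.** *If $C_\rho(\Gamma,S)$ is disconnected, the vertex set $U$ of its component containing $1$ is a focal subset of $\Omega=\Gamma$.*

*Proof.* The ball $\gamma U$ is the component of $\gamma$ in the graph spanned by $\{g:g\cdot0\ge\gamma\cdot0\}$. This gives (F1). A finite set lies in a finite connected subgraph. That subgraph lies in $\gamma U$, where $\gamma$ is a vertex of it with $\gamma\cdot 0$ minimal. This gives (F2). Finally, if $\gamma\cdot0\ge0$ and $\gamma\notin U$, then $\gamma U\cap U=\varnothing$. ∎

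**Lemma 2.2.** *Let $\Gamma$ be countable and let $U\subset\Omega$ be focal. There are a countable $\Gamma$-set $\widehat\Omega\supset\Omega$ and a focal set $\widehat U\subset\widehat\Omega$ with $\widehat U\cap\Omega=U$, such that every finitely generated abelian subgroup of $\Gamma$ fixes a point of $\widehat\Omega$. Inclusion and disjointness of balls are unchanged.*

*Proof.* Let $H$ be abelian with generators $a_1,\dots,a_r$. By (F2), some ball $W$ meets every $a_iW$. After inverting some generators, we have $a_iW\subset W$ for all $i$. Any two $H$-translates of $W$ then contain a third, obtained by taking the larger exponent of each $a_i$.

Let $\xi_H$ be the set of balls containing an $H$-translate of $W$. It is an $H$-invariant chain, closed under passing to larger balls. Adjoin all the chains $\gamma\xi_H$ to $\Omega$, and add to each ball the chains of which it is a member. Inclusion and disjointness are preserved. Property (F2) holds because finitely many balls lie in a common ball. ∎

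### 2.2. Shells and branches

Let $F\subset\Omega$ be finite and nonempty. The balls containing $F$ form a chain, whose intersection we denote by $K(F)$. Two points lie in the same *shell of $F$* if they belong to the same members of this chain. Write $y\prec z$ if some member contains $y$ but not $z$. The shells partition $\Omega$ and are totally ordered by $\prec$. The first shell is $K(F)$.

Let $x\in\Omega$. On the union of the balls not containing $x$, the relation "some ball contains $y$ and $z$ but not $x$" is an equivalence relation. Its classes are the *branches of $x$*. Put

$$m(x;y,z)=\#\{\text{shells of }\{x\}\text{ containing }y,z\}+2\,\#\{\text{branches of }x\text{ containing }y,z\}.$$

**Lemma 2.3.** *For all $x,y,z\in\Omega$, we have $m(x;y,z)+m(y;z,x)+m(z;x,y)=3$.*

*Proof.* Call an entry of $(x,y,z)$ separated if some ball omits it and contains the other two entries. By (F1), at most one entry is separated. The points $y,z$ share a branch of $x$ exactly when $x$ is separated. They share a shell of $\{x\}$ exactly when neither of them is separated. So the three terms are $3,0,0$ in some order, or $1,1,1$. ∎

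Fix a ball $V$ disjoint from $U$, and define

$$A=\bigcup_{W\supset U,\ W\cap V=\varnothing}W,\qquad P=\bigcap_{W\supset U\cup V}W,\qquad B=P\setminus A,\tag{2.2}$$

where $W$ runs over balls.

**Lemma 2.4.**

1. *We have $U\subset A\subset P$ and $V\subset B$. The set $A$ is a branch of every $x\in V$. The set $B$ is a shell of $\{x\}$ for every $x\in U$.*
2. *The set $A$ is focal and lies in a ball.*
3. *If $\gamma A=A$, then $\gamma B=B$. If $A\subsetneq\gamma A$, then $A\cup B\subset\gamma A$.*

*Proof.* A ball meeting $U$ either lies in $A$ or contains $U\cup V$. Every ball of the first kind lies in every ball of the second kind. This gives (1).

The set $A$ is the union of a chain of balls. Two translates of $A$ sharing a point $x$ are therefore unions of balls containing $x$, so they are nested. Properties (F2) and (F3) hold because $A$ contains a ball and lies in a ball. This gives (2).

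The set $P$ is the intersection of the balls strictly containing $A$, so $A$ determines $B$. If $A\subsetneq\gamma A$, some ball inside $\gamma A$ meets $U$ and does not lie in $A$. That ball contains $P$. ∎

### 2.3. Fibrations over orbicurves

Write $X=\overline X\setminus D$, where $(\overline X,\omega)$ is compact Kähler of dimension $n$. After blowing up, $D$ is a simple normal crossing divisor. If $X$ is quasi-projective, we take $\overline X$ projective.

A *fibration* is a holomorphic surjection $f\colon X\to C$ onto a smooth quasi-projective curve which extends meromorphically to $\overline X$ and has connected general fibre $Y$. It is algebraic when $\overline X$ is projective. Its base orbicurve $\mathcal C$ assigns to each point of $C$ the greatest common divisor of the multiplicities of the components of its fibre.

The map $f$ is topologically locally trivial over the complement of a finite set. Restoring the fibres over this set gives the standard exact sequence

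$$\pi_1(Y)\longrightarrow\pi_1(X)\xrightarrow{\ f_*\ }\pi_1^{\rm orb}(\mathcal C)\longrightarrow1.\tag{2.3}$$

The orbicurve is *hyperbolic* if its orbifold Euler characteristic is negative. Otherwise its fundamental group is virtually abelian.

### 2.4. Metrics near the boundary

Let $\pi\colon\widetilde X\to X$ be the universal cover. A *chart* is a coordinate polydisc $O\subset\overline X$, relatively compact in a larger one, in which $D$ is a union of coordinate hyperplanes. A *sheet* over $O$ is a component of $\pi^{-1}(O\cap X)$. Its stabiliser in $\Gamma$ is finitely generated and abelian.

We write $a\lesssim b$ if $a$ is at most a constant times $b$. The constant may depend on fixed charts and compact sets, but not on the parameters $\varepsilon,\lambda,r,R$ below.

Put $d^c=i(\bar\partial-\partial)$ and $\Delta={\rm div}\,\nabla$. For real functions on a Kähler manifold with $n\ge2$,

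$$n(n-1)\,(dd^c\phi)^2\wedge\omega^{n-2}=\big((\Delta\phi)^2-|dd^c\phi|^2\big)\,\omega^n.\tag{2.4}$$

Also, $da\wedge d^cb\wedge\Psi$ is symmetric in $a,b$ whenever $\Psi$ has type $(n-1,n-1)$.

Patching the product Poincaré metrics of finitely many punctured polydiscs gives a Hermitian form $\omega_P$ on $X$ with $\int_X\omega_P^n<\infty$. By the Schwarz lemma on the universal covers of these punctured polydiscs, all positive pluriharmonic functions $h$ on $\widetilde X$ satisfy the uniform bound

$$dh\wedge d^ch\lesssim h^2\,\omega_P.\tag{2.5}$$

Let $s_D$ be the canonical section of $\mathcal O(D)$, with a smooth norm such that $\psi=\log|s_D|^2\le-1$. The function $\tau=\log(-\psi)\ge0$ is proper on $X$. It satisfies

$$dd^c\tau=\psi^{-1}dd^c\psi-d\tau\wedge d^c\tau,\qquad \omega+d\tau\wedge d^c\tau\lesssim\omega_P,$$

and $\psi^{-1}dd^c\psi$ is bounded with respect to $\omega$. Hence, for small $\varepsilon\ge0$, the form $\omega_\varepsilon=\omega-\varepsilon\,dd^c\tau$ is Kähler on $X$, with

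$$\tfrac12\omega+\varepsilon\,d\tau\wedge d^c\tau\le\omega_\varepsilon\lesssim\omega_P.$$

These metrics have uniformly bounded volume and satisfy $\Delta\tau\lesssim1$.

Take a smooth function $\kappa$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, the function $\theta_R=\kappa(\tau/R)$ has compact support in $X$, and

$$|d\theta_R|_{\omega_P}\lesssim R^{-1},\qquad\|d\theta_R\|_{L^2(\omega_\varepsilon)}\lesssim R^{-1}.\tag{2.6}$$

For each fixed $\varepsilon>0$, we also have

$$\sup_X\big(|d\theta_R|_{\omega_\varepsilon}+|dd^c\theta_R|_{\omega_\varepsilon}\big)\longrightarrow0\quad\text{as }R\to\infty.\tag{2.7}$$

The next two lemmas hold for every $\omega_\varepsilon$, including $\omega_0=\omega$.

**Lemma 2.5.** *Let $w$ be a bounded smooth function on $\widetilde X$, let $M\subset\widetilde X$ be open, and let $\lambda>0$ and $L\ge0$. If $\Delta w\ge\lambda w$ on $M$ and $w\le L$ on $\partial M$, then $w\le L$ on $M$.*

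*Proof.* Otherwise there are $\delta,\eta>0$ with $m:=\sup_M(w-\eta\tau)>L+2\delta$ and $\eta\Delta\tau\le\lambda\delta/2$. The points $q$ where $w-\eta\tau>L$ lie over a compact subset of $X$. They therefore admit compactly supported smooth functions $0\le b_q\le1$ with $b_q(q)=1$ and $|\Delta b_q|$ bounded independently of $q$.

Choose $0<\eta'<\delta$ with $\eta'|\Delta b_q|<\lambda\delta/2$ for all these $q$. Then choose $q\in M$ with $(w-\eta\tau)(q)>m-\eta'$. The function $w-\eta\tau+\eta'b_q$ exceeds $m$ at $q$, so it attains its maximum over $\overline M$ in the support of $b_q$. At a maximum point we have $w>L+\delta$, so this point lies in $M$. There $\lambda\delta<\Delta w\le\eta\Delta\tau-\eta'\Delta b_q<\lambda\delta$, a contradiction. ∎

**Lemma 2.6.** *Let $O'\Subset O$ be open subsets of $\overline X$, possibly both equal to $\overline X$. Let $Z$ be a $C^1$ vector field and $e\ge0$ a continuous function on $O\cap X$. Suppose that $e\le2\,{\rm div}Z+a$ and $|Z|^2\le be$ for constants $a,b\ge0$. Then $\int_{O'\cap X}e\lesssim a+b$.*

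*Proof.* Let $\zeta$ be the product of $\theta_R$ and a fixed cutoff supported in $O$ and equal to $1$ on $O'$. Integration by parts gives

$$\int\zeta^2e\le4\int\zeta|d\zeta|\sqrt{be}+a\,{\rm vol}X\le\tfrac12\int\zeta^2e+8b\int|d\zeta|^2+a\,{\rm vol}X.$$

Let $R\to\infty$ and use (2.6). ∎

## 3. Existence of pluriharmonic functions

In this section $n\ge2$, the set $U\subset\Omega$ is focal, and every finitely generated abelian subgroup of $\Gamma$ fixes a point of $\Omega$. Let $A,B$ be as in (2.2), and let $\mathcal A$ be the set of translates of $A$.

**Theorem 3.1.** *There are positive pluriharmonic functions $u_\alpha,v_\alpha$ on $\widetilde X$, for $\alpha\in\mathcal A$, with $u_{\gamma\alpha}\circ\gamma=u_\alpha$ and $v_{\gamma\alpha}\circ\gamma=v_\alpha$, and a number $0<t_0<\sup u_A$, such that:*

1. *if $\alpha\subsetneq\beta$, then $u_\alpha+v_\alpha\le u_\beta$;*
2. *if $\alpha\cap\beta=\varnothing$, then $\min(u_\alpha,u_\beta)\le t_0$;*
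3. *$du_A\wedge dv_A$ is not identically zero.*

### 3.1. An equivariant family of measures

Choose a finite cover of $\overline X$ by charts and a subordinate smooth partition of unity. The stabiliser of each sheet fixes a point of $\Omega$, so we can label the sheets over each chart equivariantly by points of $\Omega$. Let $\mu_x$ be the sum of the lifts of the partition functions to the sheets labelled $x$. Then $(\mu_x)_{x\in\Omega}$ is a locally finite smooth partition of unity on $\widetilde X$, and $\mu_{\gamma x}\circ\gamma=\mu_x$.

Put $F_p=\{x:p\in{\rm supp}\,\mu_x\}$. This set is finite and nonempty, and $F_q\subset F_p$ for $q$ near $p$.

Next choose finitely many charts $O_j$ and open subsets $O_j'\Subset O_j$ covering $\overline X$. Take them so small that, for each original chart, $O_j$ either lies in that chart or misses the support of its partition function. For a sheet $\sigma$ over $O_j$, let $\sigma'$ be its part over $O_j'$. Let $F_\sigma$ be the set of labels of the original sheets containing $\sigma$. Then $F_\sigma$ is finite, is preserved by the stabiliser of $\sigma$, and contains $F_p$ for all $p\in\sigma$.

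Fix a metric $\omega_\varepsilon$ and $0<\lambda\le1$. For $E\subset\Omega$, put $\mu_E=\sum_{x\in E}\mu_x$. Let $\nu_E$ be the bounded solution of

$$\Delta\nu_E=\lambda(\nu_E-\mu_E)\quad\text{on }\widetilde X.\tag{3.1}$$

It exists as the increasing limit of the solutions with zero boundary values on an exhaustion, and it is unique by Lemma 2.5. We have $0\le\nu_E\le1$ and $|\Delta\nu_E|\le\lambda$. Writing $\nu_x=\nu_{\{x\}}$, uniqueness and monotone convergence give

$$\nu_E=\sum_{x\in E}\nu_x,\qquad\nu_\Omega=1,\qquad\nu_{\gamma E}\circ\gamma=\nu_E.$$

On a relatively compact open set, all but finitely many $\nu_x$ are nonnegative solutions of $\Delta\nu=\lambda\nu$. By Harnack's inequality and interior estimates, $\sum_x\|\nu_x\|_{C^k(K)}<\infty$ for every $k$ and every compact $K\subset\widetilde X$. This justifies the rearrangements and termwise differentiations below.

We use $\varepsilon=0$ except in the proof of Proposition 3.4.

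### 3.2. Upper bounds

Choose one sheet $\sigma_j$ over each $O_j$, a ball $U_*$ containing all the sets $F_{\sigma_j}$, and a point $p_*\in\widetilde X$. Put

$$\ell=\lambda+\nu_{U_*}(p_*).$$

Harnack's inequality for nonnegative functions with bounded Laplacian, together with equivariance, gives

$$\sup_K\nu_W\lesssim\ell\tag{3.2}$$

for each fixed ball $W$ and compact $K\subset\widetilde X$.

**Lemma 3.2.** *There is $c_0\ge1$, independent of $\lambda$, such that $L=c_0\ell$ has the following properties.*

1. *For every sheet $\sigma$ over any $O_j$, we have $\nu_{K(F_\sigma)}\le L$ on $\sigma'$.*
2. *If $W$ is a ball or a translate of $A$, and $F_p\not\subset W$, then $\nu_W(p)\le L$.*

*Proof.* (1) By equivariance, take $\sigma=\sigma_j$. The restriction of $\nu_{K(F_\sigma)}$ to $\sigma$ descends to $O_j\setminus D$. It is bounded and has bounded Laplacian. The set $D$ is removable for such functions, since it has real codimension two and $\omega$ is smooth on $\overline X$. So the function extends to a nonnegative weak solution of the same Poisson equation on $O_j$.

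As $K(F_\sigma)\subset U_*$, its value at a fixed point is $\lesssim\ell$ by (3.2). Harnack's inequality on $O_j$ gives the bound on $O'_j$.

(2) First let $W$ be a ball. If $F_p$ meets $W$ without lying in it, then $W\subset K(F_p)$. Choosing $\sigma$ with $p\in\sigma'$, we get $\nu_W(p)\le L$ from (1).

This applies at every boundary point of the open set $M=\{p:F_p\cap W=\varnothing\}$. On $M$ we have $\Delta\nu_W=\lambda\nu_W$, so Lemma 2.5 gives $\nu_W\le L$ there too. The assertion for translates of $A$ follows because they are increasing unions of balls. ∎

### 3.3. The lower bound

**Proposition 3.3.** *We have $\lambda\lesssim\ell^2$.*

*Proof.* We may assume $L\le1/4$.

**Step 1.** *An energy identity.* Let $F\subset\Omega$ be finite and nonempty. For a shell $E$ of $F$ and $s\in[0,1]$, put

$$\phi=\phi_{E,s}=\sum_{E'\prec E}\nu_{E'}+s\nu_E.$$

At a point $p$, every $C^1$ function $\Phi$ on $\mathbb R\times T_p\widetilde X$ satisfies

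$$\sum_E\int_0^1\frac{\partial}{\partial s}\Phi(\phi,\nabla\phi)\,ds=\Phi(1,0)-\Phi(0,0).\tag{3.3}$$

Indeed, if we replace all but finitely many $\nu_E$ by zero, the sum telescopes. We then pass to the limit by dominated convergence, using $\sum_E\nu_E=1$. In particular, for continuous $G$,

$$\sum_E\int_0^1G(\phi)\,\nu_E\,ds=\int_0^1G(t)\,dt.\tag{3.4}$$

Define

$$Z^F_G=\sum_E\int_0^1G(\phi)\,\nu_E\nabla\phi\,ds,\qquad e^F_G=\sum_E\int_0^1G(\phi)\,\nu_E|\nabla\phi|^2\,ds.$$

For $G$ of class $C^1$, taking $\Phi(t,\xi)=G(t)|\xi|^2$ in (3.3) gives

$$\sum_E\int_0^1G(\phi)\langle\nabla\nu_E,\nabla\phi\rangle\,ds=-\tfrac12e^F_{G'}.$$

Consequently,

$${\rm div}\,Z^F_G=\tfrac12e^F_{G'}+\sum_E\int_0^1G(\phi)\,\nu_E\,\Delta\phi\,ds.\tag{3.5}$$

**Step 2.** *A local estimate.* Take $F=F_\sigma$ for a sheet $\sigma$ over $O_j$. The stabiliser of $\sigma$ permutes the shells of $F$ and preserves their order. Hence the restrictions of $Z^F_G$ and $e^F_G$ to $\sigma$ descend to $O_j\cap X$.

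For $r>0$, put $G_r(t)=(1-t/r)_+^2$. Since $|\Delta\phi|\le\lambda$, equations (3.4) and (3.5) and the Cauchy–Schwarz inequality give

$$e^F_{|G_r'|}\le-2\,{\rm div}\,Z^F_{G_r}+2\lambda r,\qquad|Z^F_{G_r}|^2\le r^2e^F_{|G_r'|}.$$

For the second inequality we used $G_r^2=|G_r'|\cdot\frac r2(1-t/r)_+^3$. Lemma 2.6 now yields

$$\int_{O_j'\cap X}e^F_{|G_r'|}\lesssim r^2+\lambda r.\tag{3.6}$$

Taking $r=2$ shows that $e^F_1$ is integrable on $O_j'\cap X$.

**Step 3.** *A global vector field.* Choose a smooth nondecreasing $G$ with $G=0$ on $[0,L]$, $G=1$ on $[2L,1]$ and $G'\le2/L$.

Let $p\in\sigma'$. The set $K(F_\sigma)$ is an initial union of shells for both $F_p$ and $F_\sigma$. These shells contribute nothing to $Z_G$ or $e_{G'}$ at $p$, by Lemma 3.2(1). Outside $K(F_\sigma)$, the two ordered families of shells coincide. This is because a ball containing $F_p$ and a point outside $K(F_\sigma)$ must contain $F_\sigma$.

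It follows that the values of $Z_G^{F_\sigma}$ and $e_{G'}^{F_\sigma}$ at $p$ depend only on $F_p$, and not on $\sigma$. They patch and descend to a vector field $Z$ and a function $e$ on $X$.

Since $|Z|^2\le e_1^{F_\sigma}$ locally, $Z$ is square integrable. Since $G'\le8|G'_{4L}|$ and $\lambda\le L$, estimate (3.6) gives $\int_Xe\lesssim L^2$.

On $\sigma$, every shell of $F_\sigma$ other than the first has $\Delta\phi=\lambda(\phi-1)$. Thus (3.5) becomes

$${\rm div}\,Z=\tfrac12e-\lambda\int_0^1G(t)(1-t)\,dt.$$

Multiply by $\theta_R$, integrate, and let $R\to\infty$. The integral of the left side tends to zero by (2.6). Since $\int_0^1G(t)(1-t)\,dt\ge1/8$, we obtain $\lambda\lesssim\int_Xe\lesssim L^2$. ∎

### 3.4. A cubic Bochner formula

**Proposition 3.4.** *For every compact $K\subset\widetilde X$,*

$$\int_K\big(\nu_V|dd^c\nu_A|^2+\nu_U|dd^c\nu_B|^2\big)\lesssim\lambda^2.$$

*Proof.* First use $\omega_\varepsilon$ with $\varepsilon>0$, and the corresponding solutions of (3.1). Let $\sum^*$ denote summation over pairs $(x,E)$, where $E$ runs once over the shells of $\{x\}$ and twice over the branches of $x$. In such a sum, write $k=\nu_x$ and $\phi=\nu_E$. All the sums below are $\Gamma$-invariant and descend to $X$.

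For every trilinear differential expression $T$, Lemma 2.3 gives

$${\sum}^*\big[T(k,\phi,\phi)+T(\phi,k,\phi)+T(\phi,\phi,k)\big]=3\sum_{x,y,z}T(\nu_x,\nu_y,\nu_z)=3\,T(1,1,1).\tag{3.7}$$

The shells of $\{x\}$ are pairwise disjoint, and so are the branches of $x$. Using $|\Delta\nu_E|\le\lambda\min(1,\nu_E+\mu_E)$, we get

$${\sum}^*k\phi\le3,\qquad{\sum}^*k(\Delta\phi)^2\le6\lambda^2.\tag{3.8}$$

**Step 1.** *Finite energy.* Put $e=\sum^*k|\nabla\phi|^2$ and $Z=\sum^*k\phi\nabla\phi$. Taking $T(a,b,c)=a\langle\nabla b,\nabla c\rangle$ in (3.7) gives $\sum^*\phi\langle\nabla k,\nabla\phi\rangle=-e/2$. Hence

$${\rm div}\,Z=\tfrac12e+{\sum}^*k\phi\,\Delta\phi\ge\tfrac12e-3\lambda,\qquad|Z|^2\le3e.$$

By Lemma 2.6, $e$ is integrable on $X$.

**Step 2.** *The formula.* In this step every $4$-form is wedged with $\omega_\varepsilon^{n-2}$. Put

$$I={\sum}^*dk\wedge d^c\phi\wedge dd^c\phi,\qquad J={\sum}^*k\,(dd^c\phi)^2.$$

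Taking $T(a,b,c)=da\wedge d^cb\wedge dd^cc$ in (3.7) gives

$${\sum}^*d\phi\wedge d^c\phi\wedge dd^ck=-2I.$$

By the Leibniz rule,

$$dd^c(k\,d\phi\wedge d^c\phi)=d\phi\wedge d^c\phi\wedge dd^ck-2\,dk\wedge d^c\phi\wedge dd^c\phi-k\,(dd^c\phi)^2.$$

So $dd^c\sum^*k\,d\phi\wedge d^c\phi=-4I-J$. We also have $d\sum^*k\,d^c\phi\wedge dd^c\phi=I+J$. Therefore

$$3J=dd^c{\sum}^*k\,d\phi\wedge d^c\phi+4\,d{\sum}^*k\,d^c\phi\wedge dd^c\phi.\tag{3.9}$$

**Step 3.** *Integration.* Put $q=\sum^*k|dd^c\phi|^2$. Multiply (3.9) by $\theta_R^2$ and integrate by parts. By (2.4), (2.7) and (3.8),

$$\int_X\theta_R^2q\le6\lambda^2{\rm vol}X+\delta_R\Big(\int_Xe+\int_X\theta_R\sqrt{eq}\Big),$$

where $\delta_R\to0$ as $R\to\infty$, for fixed $\varepsilon$. Use $2\theta_R\sqrt{eq}\le e+\theta_R^2q$ to absorb the last term, and let $R\to\infty$. We obtain $\int_Xq\lesssim\lambda^2$, uniformly in $\varepsilon$.

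By Lemma 2.4(1), we have $q\ge\nu_V|dd^c\nu_A|^2+\nu_U|dd^c\nu_B|^2$ on $\widetilde X$. This proves the estimate for $\varepsilon>0$.

Finally let $\varepsilon\to0$ with $\lambda$ fixed. The metrics converge smoothly on compact subsets. By interior estimates and the uniqueness of bounded solutions of (3.1), so do the functions $\nu_E$. The estimate passes to the limit. ∎

### 3.5. Passage to the limit

*Proof of Theorem 3.1.* Let $E$ be one of $U,V,A,B$. It lies in a ball, so $\nu_E/\ell$ is locally bounded by (3.2). By Proposition 3.3,

$$|\Delta(\nu_E/\ell)|\le\lambda/\ell\lesssim\sqrt\lambda.$$

Along a sequence $\lambda\to0$, the four functions therefore converge locally uniformly to nonnegative harmonic functions. The set $E$ contains a ball $\gamma U_*$, so $\nu_E(\gamma p_*)\ge\ell-\lambda$. Hence the limits are positive.

Proposition 3.4 now gives

$$\int_K\big(|dd^c(\nu_A/\ell)|^2+|dd^c(\nu_B/\ell)|^2\big)\lesssim\lambda^2/\ell^3\lesssim\sqrt\lambda.$$

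Thus $u_{\gamma A}=\lim\nu_{\gamma A}/\ell$ and $v_{\gamma A}=\lim\nu_{\gamma B}/\ell$ are pluriharmonic. By Lemma 2.4(3), they depend only on $\gamma A$ and satisfy (1).

Write $u=u_A$, $v=v_A$ and $M=\sup u$. If $du\wedge dv\equiv0$, the image of $(u,v)$ lies in an affine line. Indeed, either $u$ is constant, or locally $\partial v=g\,\partial u$ with $g$ real and holomorphic, hence constant.

Every ball contains a translate of $A$. So we can choose $\beta_1,\beta_2\in\mathcal A$ with $\beta_1\subset B$ and $\beta_2\cap P=\varnothing$. Then $v\ge u_{\beta_1}$.

*Case 1: $M=\infty$.* Put $t_0=c_0$. By Lemma 3.2(2), the inequality $u_\alpha(p)>t_0$ implies $F_p\subset\alpha$. This proves (2). Where $u_{\beta_1}$ is large, $v$ is large and $u\le t_0$. Since $u$ is itself unbounded, the image of $(u,v)$ lies in no line.

*Case 2: $M<\infty$.* Put $t_0=M/2$. Finitely many balls lie in a translate of $A$. Hence $u_\alpha+u_\beta\le M$ for disjoint $\alpha,\beta$, which proves (2). Likewise, $u+v+u_{\beta_2}\le M$. Let $u$, $u_{\beta_1}$ and $u_{\beta_2}$ in turn approach their supremum $M$. Then $(u,v)$ approaches $(M,0)$, $(0,M)$ and $(0,0)$, which are not collinear.

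This proves (3) in both cases. ∎

## 4. From pluriharmonic functions to a fibration

We keep the notation of Section 3 and write $h_\alpha=(u_\alpha,v_\alpha)$.

**Lemma 4.1.** *For every $t_1>t_0$ and $p\in\widetilde X$,*

$$\sum_{\alpha:\ t_0<u_\alpha(p)\le t_1}\min\big(v_\alpha(p),1\big)\le t_1+1.$$

*For compact $Q\subset(t_0,\infty)\times(0,\infty)$, the sets $h_\alpha^{-1}(Q)$ form a locally finite family of bounded multiplicity.*

*Proof.* By Theorem 3.1(2), the indices in the sum form a chain. For a finite subchain $\alpha_1\subsetneq\dots\subsetneq\alpha_r$, Theorem 3.1(1) gives $\sum_{i<r}v_{\alpha_i}(p)\le u_{\alpha_r}(p)\le t_1$. This proves the inequality and the bound on the multiplicity.

By Harnack's inequality, on a small neighbourhood of $p$ all positive harmonic functions vary by a factor close to $1$. Local finiteness follows by applying the multiplicity bound at $p$ to a slightly larger $Q$. ∎

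**Lemma 4.2.** *We have $\partial u_A\wedge\partial v_A=0$.*

*Proof.* Choose $\eta\in C_c^\infty(t_0,\infty)$ with $\eta\ge0$ and $\eta(u_A)\not\equiv0$. The forms

$$\Psi_\alpha=\eta(u_\alpha)\,du_\alpha\wedge d^cu_\alpha\wedge\omega^{n-2}$$

are closed and positive. Define a positive measure $\mathfrak m$ on $(0,\infty)$ by

$$\int g\,d\mathfrak m=\int_X\sum_{\alpha\in\mathcal A}g(v_\alpha)\,dv_\alpha\wedge d^cv_\alpha\wedge\Psi_\alpha.$$

By (2.5), we have $dv_\alpha\wedge d^cv_\alpha\wedge\Psi_\alpha\lesssim\eta(u_\alpha)v_\alpha^2\,\omega_P^n$. Lemma 4.1 therefore shows that $\mathfrak m$ is locally finite and that

$$\int_{(0,1]}t^{-1}\,d\mathfrak m(t)<\infty.\tag{4.1}$$

For $g\in C_c^\infty(0,\infty)$, the form $\Xi=\sum_\alpha g(v_\alpha)\,d^cv_\alpha\wedge\Psi_\alpha$ descends to a smooth form on $X$, bounded with respect to $\omega_P$. By (2.6),

$$\int g'\,d\mathfrak m=\int_Xd\Xi=-\lim_{R\to\infty}\int_Xd\theta_R\wedge\Xi=0.$$

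So $\mathfrak m$ is a multiple of Lebesgue measure, and (4.1) forces $\mathfrak m=0$. Hence $\partial u_A\wedge\partial v_A$ vanishes on the nonempty open set $\{\eta(u_A)>0\}$. Being holomorphic, it vanishes everywhere. ∎

*Proof of Theorem B.* If $n=1$, take $f={\rm id}$ and $A=U$. The curve is hyperbolic by (2.1). Now let $n\ge2$, and enlarge $\Omega$ by Lemma 2.2. It suffices to work in the enlarged set, since the set $A$ of (2.2) restricts to the corresponding subset of the original one.

By Theorem 3.1(3) and real analyticity, there is a point where $u_A>t_0$ and $du_A\wedge dv_A\ne0$. Let $(a,b)$ be the value of $h_A$ there. Choose an open square $Q$ centred at $(a,b)$, of side less than $\min(a-t_0,b/2)$, contained in the image of $h_A$.

The sets $h_\alpha^{-1}(Q)$ are pairwise disjoint. Indeed, suppose that two of them meet at $p$. By Theorem 3.1(2), their indices are nested, say $\alpha\subsetneq\beta$. Then $u_\beta(p)-u_\alpha(p)\ge v_\alpha(p)>b/2$, which is impossible. Hence the maps $h_\alpha$ descend to a single map $h\colon X_Q\to Q$, where $X_Q=\pi(h_A^{-1}(Q))$.

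By Lemma 4.1, each level set $h^{-1}(w)$ is closed in $X$. For a regular value $w$, Lemma 4.2 identifies its tangent spaces with $\ker\partial u_\alpha$. So it is a complex hypersurface. The coarea formula and (2.5) give

$$\int_Q{\rm vol}_\omega\big(h^{-1}(w)\big)\,dw\lesssim\int_X\omega_P\wedge\omega^{n-1}<\infty.$$

For almost every $w\in Q$, we can therefore choose a component $Y_w$ of $h^{-1}(w)$ which is a closed complex hypersurface of $X$ of finite volume. By Bishop's theorem [Bi], a closed pure-dimensional analytic subset of $\overline X\setminus D$ of finite volume has analytic closure in $\overline X$. Proposition A.1 now gives a fibration $f\colon X\to\mathcal C$ having uncountably many $Y_w$ as fibres.

Choose one of these which is a general fibre. By (2.3), the normal subgroup $\ker f_*$ preserves a component of $\pi^{-1}(Y_w)$. This component lies in $h_\alpha^{-1}(Q)$ for exactly one $\alpha$. Thus $\ker f_*$ preserves $\alpha$, and by normality it preserves every translate of $A$.

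Finally, (2.1) applied to the focal set $A$ shows that $\pi_1^{\rm orb}(\mathcal C)$ is not virtually abelian. So $\mathcal C$ is hyperbolic. ∎

## 5. The BNS condition for actions on the line

The remaining implication of Theorem A is group-theoretic. For left orders on free groups and surface groups it is proved in [AABR], and we adapt that argument.

**Proposition 5.1.** *Let $\rho$ be an action of a finitely generated group $\Gamma$ on the line. Suppose that a normal subgroup $N$ fixes a point, and that $\Gamma/N$ is the fundamental group of a hyperbolic orbicurve. Then $C_\rho(\Gamma,S)$ is disconnected for every $S$.*

*Proof.* The group $\Gamma/N$ acts properly and cocompactly on a space $H$. This is the hyperbolic plane if the curve is compact, and a locally finite tree with infinitely many ends otherwise. The action on $\partial H$ is minimal. Fix $o\in H$, and put $\Pi=\{go:g\cdot0\ge0\}$.

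All $\Gamma$-orbits in $\mathbb R$ are unbounded in both directions. So is the fixed set of $N$, and hence the $N$-orbits are bounded. It follows that $\{g\cdot0:go\in K\}$ is bounded for every bounded $K\subset H$.

We claim that $\Pi$ accumulates at every point of $\partial H$. Otherwise it misses an open set $O\subset H\cup\partial H$ which meets $\partial H$. Finitely many translates $\gamma_iO$ cover $H$ outside a bounded set. If $go\in\gamma_iO$, then $g\cdot0<\gamma_i\cdot0$. So $\Gamma\cdot0$ is bounded above, a contradiction.

Put $r=\max_{s\in S}d(o,so)$. We now find a set $Z\subset H$ separating two points of $\partial H$, and a number $t$, such that

$$d(go,Z)\le r\quad\Longrightarrow\quad g\cdot0\le t.\tag{5.1}$$

In the tree case, any point separating two ends will do.

In the plane, choose $a,b\in\Gamma$ acting as hyperbolic isometries with no common fixed point. For signs $e,e'\in\{\pm1\}$, let $Z_{e,e'}$ be the geodesic joining the attracting points of $a^e$ and $b^{e'}$. Choose $r'$ so that, for all four choices, the closed $r$-neighbourhood of $Z_{e,e'}$ lies within distance $r'$ of $\{a^{ek}o,\ b^{e'k}o:k\ge0\}$. Put

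$$t=\sup\{g\cdot0:d(o,go)\le r'\}.$$

Choose the signs so that $a^e\cdot t\le t$ and $b^{e'}\cdot t\le t$, and put $Z=Z_{e,e'}$. If $d(go,a^{ek}o)\le r'$ with $k\ge0$, then $g\cdot0\le a^{ek}\cdot t\le t$. The same holds for $b$. This proves (5.1).

Choose $\gamma$ with $\gamma\cdot t<0$. By (5.1), every point of $\Pi$ is at distance greater than $r$ from $\gamma Z$. So the ends of an edge of $C_\rho(\Gamma,S)$ map to the same component of $H\setminus\gamma Z$. By the claim, $\Pi$ meets at least two components. ∎

*Proof of Theorem A.* Proposition 5.1 gives (3)⇒(2), and (2)⇒(1) is clear.

Assume (1). Apply Theorem B to the focal set $U$ of Lemma 2.1, and put $N=\ker f_*$. Since $1\in A$ and $NA=A$,

$$N\subset A\subset\gamma U\subset\{g:g\cdot0\ge\gamma\cdot0\}.$$

The orbit $N\cdot0$ is thus bounded below, and its infimum is fixed by $N$. This proves (3). ∎

## 6. Applications

### 6.1. Positive cones

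*Proof of Corollary C.* We use [BNS, Theorem B1]: the commutator subgroup of a finitely generated group $\Gamma$ is finitely generated if and only if $\Sigma(\Gamma)$ contains every ray. If $[\Gamma,\Gamma]$ is not finitely generated, this gives an action by translations with a disconnected graph.

Conversely, suppose that some $C_\rho(\Gamma,S)$ is disconnected, and take $f$ from Theorem A. The group $\pi_1^{\rm orb}(\mathcal C)$ acts nontrivially on the totally ordered fixed set of $\ker f_*$. Its torsion elements act trivially. So the underlying curve $C$ is not simply connected, and $\pi_1(C)$ has a nonzero character. Its pullback lies outside $\Sigma(\Gamma)$ by Theorem A. Hence $[\Gamma,\Gamma]$ is not finitely generated.

Every left order on a nontrivial countable group is induced by an action on the line, in the sense that $g<h$ exactly when $g\cdot0<h\cdot0$ [DNR, §1.1.3]. Its positive cone is coarsely connected exactly when $C_\rho(\Gamma,S)$ is connected for some $S$. So all positive cones are coarsely connected if $[\Gamma,\Gamma]$ is finitely generated.

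If it is not, choose $[\chi]\notin\Sigma(\Gamma)$ and a fibration $f$ through which $\chi$ factors, as in Theorem A. Order $\Gamma$ first by $\chi$ and then by a left order on $\ker\chi$. The subgroup $\ker f_*$ is bounded in this order, so it fixes a point in the associated action. By Theorem A, the positive cone is not coarsely connected. ∎

### 6.2. Normal varieties

**Theorem 6.1.** *Let $X$ be a connected normal complex space which is Zariski open in a compact complex space bimeromorphic to a Kähler manifold. This includes all connected normal algebraic varieties. Let $\rho$ be an action of $\Gamma=\pi_1(X)$ on the line. Then conditions (1) and (2) of Theorem A are equivalent to the following condition.*

*There are a holomorphic surjection $f\colon X\to C$ onto a smooth quasi-projective curve, with connected general fibre, and a hyperbolic orbifold structure $\mathcal C$ on $C$, such that (2.3) is exact and $\ker f_*$ fixes a point of $\mathbb R$.*

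*Proof.* By Proposition 5.1, it suffices to deduce this condition from (1).

Choose a proper modification $r\colon X'\to X$ with $X'$ quasi-Kähler. Its fibres $E$ are connected, by normality. Thus $r_*$ is surjective. A covering of $X'$ which is trivial on every $E$ descends to $X$, so $\ker r_*$ is normally generated by the images of the groups $\pi_1(E)$.

The focal set of Lemma 2.1 is also focal for $\pi_1(X')$. Theorem B gives a fibration $f'\colon X'\to\mathcal C'$ and a focal set $A$ preserved by $N=r_*(\ker f'_*)$. As in the proof of Theorem A, the group $N$ fixes a point of $\mathbb R$. By (2.1), $\Gamma/N$ is not virtually abelian. This group is the quotient of $\pi_1^{\rm orb}(\mathcal C')$ by the normal closure of the images of the groups $\pi_1(E)$.

Suppose that $f'$ is nonconstant on some $E$. Then a resolution of a component of $E$ surjects onto $C$, and its fundamental group has image of finite index in $\pi_1^{\rm orb}(\mathcal C')$. This makes $\Gamma/N$ finite, a contradiction. By normality, $f'$ therefore descends to a holomorphic map $f\colon X\to C$.

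Each $\pi_1(E)$ now maps into a conjugate of the finite cyclic group attached to the point $f'(E)$. So $\Gamma/N$ is the fundamental group of an orbifold structure $\mathcal C$ on $C$ whose multiplicities divide those of $\mathcal C'$. It is hyperbolic because this group is not virtually abelian.

Finally, a general fibre of $f'$ maps properly, with connected fibres, onto the corresponding fibre $Y$ of $f$. Hence $N$ is the image of $\pi_1(Y)$. ∎

## Appendix A. Families of disjoint hypersurfaces

For algebraic varieties, the following statement is due to Bogomolov, Pirutka and Silberstein [BPS]. We include a proof in the Kähler setting.

**Proposition A.1.** *Let $\mathcal Y$ be an uncountable set of irreducible hypersurfaces of $\overline X$ whose intersections with $X$ are nonempty and pairwise disjoint. There is a fibration $f\colon X\to C$ having uncountably many of these intersections as fibres.*

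*Proof.* The Barlet space of effective divisors of a compact Kähler manifold has countably many irreducible components, and they are compact [Fu], [Lie]. Choose an irreducible compact analytic subset $T$ of this space, of minimal dimension $d$, containing uncountably many members of $\mathcal Y$. Replace $\mathcal Y$ by $\mathcal Y\cap T$. Then $d\ge1$, and a proper analytic subset of $T$ contains only countably many members of $\mathcal Y$.

Let $Y_t$ be the divisor corresponding to $t\in T$. All these divisors have the same volume. The set $G=\{(t,x):x\in Y_t\}$ is a hypersurface in $T\times\overline X$, locally defined by one equation.

**Step 1.** *If $Y\in\mathcal Y$ and $Y_t\ne Y$, then $Y_t\cap Y\cap X=\varnothing$.* Suppose that $x$ lies in this intersection. Equality of volumes shows that $Y_t$ does not contain $Y$.

Let $I$ be an irreducible component of $G\cap(T\times Y)$ through $(t,x)$. It has dimension $d+n-2$, and its fibre over $t$ has dimension at most $n-2$. So $I\to T$ is surjective, and all its fibres have dimension at least $n-2$.

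The subset $I\cap(T\times D)$ has smaller dimension than $I$. Outside a proper analytic subset of $T$, its fibres are empty or have dimension less than $n-2$. Hence uncountably many members of $\mathcal Y$ meet $Y$ in $X$, a contradiction.

**Step 2.** *The projection $p\colon G\to\overline X$ is an isomorphism over $X$.* By Step 1, the fibre of $p$ over a point of $Y\cap X$, with $Y\in\mathcal Y$, is a single point. Since $G$ has pure dimension $d+n-1$, this forces $d=1$.

Each irreducible component of $G$ surjects onto $T$, so it contains the fibre over every $Y\in\mathcal Y$. Two distinct components cannot share infinitely many hypersurfaces, so $G$ is irreducible. The union of the members of $\mathcal Y$ lies in no proper analytic subset of $\overline X$. It follows that $p$ is surjective and has degree one.

A fibre of $p$ over $X$ is a proper analytic subset of the curve $T$, hence finite. A finite bimeromorphic map onto a manifold is an isomorphism.

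The inverse of $p$ gives a holomorphic map $X\to T$ which is meromorphic on $\overline X$. Lift it to the normalisation of $T$, and let $C$ be its image. All but finitely many of the sets $Y\cap X$, for $Y\in\mathcal Y$, are fibres. They are connected, so the general fibre is connected. ∎
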